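\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\title{An Integrality Gap Above One Half\\ for Multicommodity Flow on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We prove that the integrality gap for weighted unit-demand multicommodity flow on trees is at least \(1/2+\eps_0\), for an absolute constant \(\eps_0>0\) and arbitrary weights and capacities. The previous bound, due to Harb~\cite{Harb}, was \(2/5\). The proof has two stages. A rounding lemma first gives the conjectured value \(2/3\), up to a vanishing error, when the internal edges have large capacity. We then combine this lemma with a local argument for small capacities to pass \(1/2\) on every tree.
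\end{abstract}

\section{Introduction and main result}

An instance consists of a tree \(T\) with positive integer edge capacities \(u_e\) and a finite set \(F\) of requests. A request \(f\) has a weight \(w_f\ge0\) and a path \(\Path(f)\) in \(T\); paths may repeat. A set of requests is \emph{feasible} if no edge \(e\) lies on more than \(u_e\) of its paths. The problem of finding a heaviest feasible set has the relaxation
\begin{equation}\label{eq:lp}
 \max\Big\{w\cdot x:\ \sum_{f:\,e\in\Path(f)}x_f\le u_e\ \text{ for all }e,\quad x\in[0,1]^F\Big\}.
\end{equation}
As in~\cite{Harb}, the \emph{integrality gap} is the infimum of the integer optimum divided by the LP optimum, so larger is better. An edge is \emph{internal} if neither endpoint is a leaf. Our first stage gives the following bound, which puts no condition on the leaf edges.

\begin{theorem}\label{thm:large}
If all internal edges have capacity at least \(\mu\), then for every solution \(x\) of~\eqref{eq:lp} some feasible set has weight at least \(\big(\tfrac23-O(\mu^{-1/5})\big)\,w\cdot x\).
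\end{theorem}

The constant \(2/3\) is optimal, as the three leaf-to-leaf paths of a unit-capacity star with three leaves show. The second stage removes the assumption on the capacities.

\begin{theorem}\label{thm:main}
There is an absolute constant \(\eps_0>0\) such that, for every instance and every solution \(x\) of~\eqref{eq:lp}, some feasible set has weight at least
\[
 \big(\tfrac12+\eps_0\big)\,w\cdot x .
\]
\end{theorem}

The constant \(\eps_0\) that we obtain is extremely small, and we make no claim about running time. The conjecture that the gap equals \(2/3\) remains open.

\paragraph{Related work.} Garg, Vazirani, and Yannakakis~\cite{GVY} obtained the ratio \(1/2\) for unit weights. Cheriyan, Jord\'an, and Ravi~\cite{CJR} obtained \(2/3\) for half-integral \(x\). For general instances, Chekuri, Mydlarz, and Shepherd~\cite{CMS} proved the bound \(1/4\). K\"onemann, Parekh, and Pritchard~\cite{KPP} obtained \(1-O(1/\mu)\) when \emph{all} capacities are at least \(\mu\), and Harb~\cite{Harb} combined their rounding theorem with a coloring argument to reach \(2/5\).

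For the corresponding covering problem, weighted tree augmentation, Iglesias and Ravi~\cite{IR} beat the factor two when the positive entries of \(x\) are bounded away from zero. Inequality~\eqref{eq:sweep} below is a packing analogue of their bound. Alimi, Byrka, and M\"omke~\cite{ABM} recently removed their assumption. We share with that paper the reduction to binary trees and the idea of charging a fork to its lighter side. Our prices follow the local ratio method, as used for matchings by Paz and Schwartzman~\cite{PS} and for matroid intersection by Garg, Jordan, and Svensson~\cite{GJS}. The rounding lemma combines bit-by-bit rounding~\cite{LSV} with the idea, used by Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ}, of cutting alternating paths into short pieces.

\subsection*{The idea of the proof}

Put \(W=w\cdot x\). We sweep the tree from the leaves upward, summarizing each finished subtree by the prices it charges to requests that enter it. The sweep certifies a feasible set of weight at least some number \(\Gamma\), and the \emph{surplus} \(2\Gamma-W\) is a sum of nonnegative local terms. The task is to make the surplus a constant fraction of \(W\).

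There are two sources of surplus. Where capacities are large, we round \(x\) to a half-integral vector at little loss, and on such a vector the sweep achieves \(2/3\). Where capacities are small, we consider one valuable request and skip the valuable requests that compete with it. Either one of them yields surplus, or skipping them all is cheap. In the second case we obtain two almost lossless ways of handling the same subtree that charge very different prices, and the rest of the tree cannot be tight for both. A counting argument shows that these opportunities account for a constant fraction of \(W\).

\section{Reduction to a pricing problem}\label{sec:prices}

Requests with empty paths can be accepted at once, so we discard them. As in~\cite{Harb}, extend both ends of every request to private leaves by edges of capacity one. Attach such an edge to every remaining original leaf as well. Root the tree at a non-leaf vertex, and give the root an unused parent edge of capacity one. Finally, split vertices until each has at most two children, giving the new edges a capacity larger than \(|F|\) and than every constant below.

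A request now consists of two \emph{halves}, which run from its two end leaves up to its \emph{apex}. For a vector \(y\ge0\) we write \(|y|\) for its total \emph{mass} and \(y(e)\) for its load on \(e\). It is \emph{feasible} if \(y(e)\le u_e\) for all \(e\). Sets are identified with their incidence vectors, and \(s^+=\max\{s,0\}\).

\paragraph{Networks.} A \emph{branch} is an edge together with everything below it. A \emph{network} on a branch is a finite family of weighted upward paths, called \emph{arcs}. We allow extra capacitated subtrees to be attached to the branch and used by arcs. A \emph{port} of mass \(\theta\) at a vertex \(a\), written \(\theta\one_a\), puts load \(\theta\) on every edge from \(a\) to the top of the branch. For a vector \(z\) of ports, let \(\opt(z)\) be the largest weight of a fractional packing of the arcs, each used at most once, in the capacity left by \(z\). The \emph{cost} of \(z\) is
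\[
 C(z)=\opt(0)-\opt(z),
\]
with \(C(z)=\infty\) if \(z\) alone overloads an edge. The \emph{price} of \(a\) is \(C(a)=C(\one_a)\).

For several disjoint branches the costs are added, and ports outside all of them are free. A vector \(y\) of requests, none contained in a single branch, stands for ports of mass \(y_f\) at the ends of each \(f\). The following standard facts about flows (compare~\cite{Murota}) are proved in Appendix~\ref{app:flow}.

\begin{lemma}\label{lem:flow}
The function \(C\) is convex and nondecreasing, and for integral \(z\) of finite cost there is an integral optimal packing. For nonnegative \(z,y,b\):
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(C(z+y)+C(z+b)\le C(z+y+b)+C(z)\).
\item \(C(z)\ge\sum_a z_aC(a)\), with equality if \(z\) has mass at most one in each branch.
\item There is \(0\le b'\le b\) with \(|b'|\le|y|\) and
\(C(z+y+b-b')+C(z+b')\le C(z+y)+C(z+b)\).
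\item Let each variable \(y_i\ge0\) contribute ports of mass \(y_i\) at one or two prescribed vertices of the branches. Consider maximizing a linear function of \(y\) minus \(C(z+y)\), subject to one linear constraint. If some solution has finite cost, there is a maximizer whose number of positive variables is at most one plus the total port mass of \(z+y\).
\end{enumerate}
\end{lemma}

Adding an arc of weight \(C(a)+\gamma\), with \(\gamma>0\), from \(a\) to the top of its branch raises \(\opt(0)\) by \(\gamma\). The new cost is
\begin{equation}\label{eq:arc}
 C'(z)=\min_{0\le\theta\le1}\big[C(z+\theta\one_a)-\theta C(a)+(1-\theta)\gamma\big],
 \qquad\text{so}\qquad C\le C'\le C+\gamma .
\end{equation}

\paragraph{Treatments.} A \emph{region} \(R\) is a connected set of non-leaf vertices. Its \emph{inner} edges have both ends in \(R\), its \emph{top edge} is the edge just above it, and its \emph{inputs} are the branches hanging below it. Let \(F(R)\) be the set of requests with apex in \(R\). Requests that use the top edge are \emph{crossing}. Write \(x_R\) and \(c\) for the restrictions of \(x\) to \(F(R)\) and to the crossing requests.

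Suppose the inputs carry networks, with cost \(C^0\). A \emph{treatment} of \(R\) consists of a \emph{gain} \(\Gamma\ge0\) and a network on the branch of the top edge, with cost \(C\), such that:
\begin{enumerate}[label=(T\arabic*)]
\item for every feasible set \(J\) of crossing requests there is \(I\subseteq F(R)\) with \(I\cup J\) feasible and \(w(I)-C^0(I\cup J)\ge\Gamma-C(J)\);
\item \(C^0\le C\le C^0+4\Gamma\) on feasible vectors of crossing requests.
\end{enumerate}
Its \emph{surplus} is
\[
 \pi=2\Gamma-C(c)+C^0(c+x_R)-w\cdot x_R .
\]
If the network of one treatment serves as an input of another, together they form a treatment of the union of the regions, and gains and surpluses add. Define
\[
 \Gamma^*(R)=\max\{w(I)-C^0(I): I\subseteq F(R)\text{ feasible}\},\qquad
 \size(R)=w\cdot x_R+\Gamma^*(R).
\]
By (T1), \(\Gamma\le\Gamma^*(R)\). If \(R\) is partitioned into regions \(Q\) that are treated in turn, then
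\begin{equation}\label{eq:size}
 \size(R)\le5\sum_Q\size(Q).
\end{equation}
Indeed, telescope \(w(I)-C^0(I)\) over the regions \(Q\). By (T2) and Lemma~\ref{lem:flow}(a), the term of \(Q\) is at most \(\Gamma^*(Q)\) plus four times its gain.

\paragraph{Sweeps.} A \emph{sweep} visits the vertices of \(R\) from the bottom up. Let \(C\) be the cost on the current branches. At a vertex \(r\) we process the requests with apex \(r\) one at a time. The \emph{margin} of a request \(f\) with ends \(a_1,a_2\) is \(p_f=w_f-C(a_1)-C(a_2)\). We may \emph{skip} \(f\), which changes nothing. If \(p_f>0\) we may instead \emph{insert} \(f\): we add arcs of weight \(C(a_i)+p_f\) from both ends to \(r\), and add \(p_f\) to \(\Gamma\). After visiting \(r\), we merge its child branches into the branch of its parent edge. Processing is \emph{plain} if every request of positive margin is inserted.

For the analysis we carry a feasible \emph{working vector} \(y\) on the crossing and the unprocessed requests, and put
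\[
 \Phi=2\Gamma+\sum_{f\in F(R)}w_fy_f-C(y).
\]
Processing \(f\) sets \(y_f\) to zero. If we start from \(y=c+x_R\), the surplus is the total increase of \(\Phi\), even if we alter \(y\) on \(F(R)\) along the way.

\begin{lemma}\label{lem:sweep}
Every sweep is a treatment. Inserting \(f\) increases \(\Phi\) by at least \(y_fp_f\), and skipping \(f\) decreases it by at most \(y_fp_f\).
\end{lemma}

\begin{proof}
For (T1), undo the insertions in reverse order. Let \(C,C'\) be the costs before and after inserting \(f\), and let \(J\) be the feasible set chosen so far. In~\eqref{eq:arc} we may take \(\theta\in\{0,1\}\) for both new arcs. If both values are one, then \(J\cup\{f\}\) is feasible and \(w_f-C(J\cup\{f\})=p_f-C'(J)\), and we choose \(f\). Otherwise \(-C(J)\ge p_f-C'(J)\), and we do not. Summing gives (T1), and~\eqref{eq:arc} gives (T2).

Taking \(\theta=y_f\) for both arcs shows that an insertion increases \(\Phi\) by at least
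\(2p_f-w_fy_f+y_f(w_f-p_f)-2(1-y_f)p_f=y_fp_f\).
The bound for a skip follows from Lemma~\ref{lem:flow}(a,b).
\end{proof}

In particular, let \(y\) be a vector on \(F(R)\) and \(z\) a vector on the crossing requests, with \(y+z\) feasible. A sweep that is plain on the support of \(y\) satisfies
\begin{equation}\label{eq:sweep}
 2\Gamma-C(z)\ge w\cdot y-C^0(z+y)+\sum_{f\text{ inserted}}y_fp_f .
\end{equation}
Thus a plain sweep has nonnegative surplus, and its gain is at least \(\Gamma^*(R)/2\). We also record that, for every sweep and every \(z\) of finite cost,
\begin{equation}\label{eq:D}
 C(z)-C^0(z)=2\Gamma-D(z),\qquad
 D(z)=\max_b\big[\hat w\cdot b-C^0(z+b)+C^0(z)\big]\in[0,2\Gamma].
\end{equation}
Here \(b\) ranges over the fractional packings of the new arcs that fit beside \(z\), and \(\hat w\) gives their weights. The maximized function is concave and vanishes at \(b=0\).

We will prove the following.

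\begin{theorem}\label{thm:surplus}
There is an absolute constant \(\delta>0\) such that the region of all non-leaf vertices, with empty networks on its inputs, has a treatment of surplus at least \(\delta^2W\).
\end{theorem}

For this region \(\pi=2\Gamma-W\), and (T1) supplies a feasible set of weight at least \(\Gamma\). Hence Theorem~\ref{thm:surplus} implies Theorem~\ref{thm:main} with \(\eps_0=\delta^2/2\).

\section{The rounding argument}\label{sec:round}

Fix a region \(R\) and networks on its inputs. For \(y\ge0\) on \(F(R)\), put \(\val(y)=w\cdot y-C^0(y)\) and \(m(y)=\sum_fy_fp_f^+\), with margins taken with respect to \(C^0\). The next lemma is proved in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
Let \(\mu\) be a large integer. Suppose \(C^0(y)<\infty\), and let numbers \(r_e\ge\max\{\mu,y(e)\}\) be given for the inner edges of \(R\). There is a half-integral \(y'\ge0\), supported within the support of \(y\), such that \(y'(e)\le r_e\) on the inner edges and
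\[
 \val(y')\ge\big(1-O(\mu^{-1/5})\big)\val(y)-O(\mu^{-2})\,m(y).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
A single edge is trivial, so root the tree at an original non-leaf vertex. Let \(R\) consist of the vertices that arise from the original non-leaf vertices, with empty networks on the inputs. Then \(\val(x)=m(x)=W\). Lemma~\ref{lem:round} gives a feasible half-integral \(y'\) of weight \((1-O(\mu^{-1/5}))W\). Sweep its support plainly and skip everything else. By~\eqref{eq:sweep}, \(2\Gamma\ge w\cdot y'+\Gamma/2\), so \(\Gamma\ge\frac23w\cdot y'\).
\end{proof}

From now on \(\mu\) is a sufficiently large absolute constant and \(U=2\mu\). A \emph{hub} is a maximal region whose inner edges all have capacity greater than \(U\). Let \(H\) be a hub, with crossing vector \(c\). An inner edge is \emph{narrow} if \(u_e-c(e)<\mu\). An input is \emph{busy} if it receives crossing mass more than \(1/100\). A request of \(F(H)\) is \emph{shallow} if it uses a narrow edge or enters a busy input. Let \(y_H\) be the restriction of \(x\) to the shallow requests. For given input networks, define
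\[
 L=w\cdot x_H-C^0(c+x_H)+C^0(c),\qquad
 \beta=w\cdot y_H-C^0(c+y_H)+C^0(c).
\]

\begin{lemma}\label{lem:hub}
Every hub has a treatment of surplus at least \(|L|/4-2\beta^+\).
\end{lemma}

\begin{proof}
Let \(V\) be the maximum of \(\val(y)\) over vectors on the non-shallow requests of \(F(H)\) with \(y(e)\le u_e-c(e)\) on the inner edges. The vectors \(0\) and \(x_H-y_H\), together with Lemma~\ref{lem:flow}(a), show that \(V\ge(L-\beta)^+\).

Take a maximizer \(y\) supported on positive margins. As \(y/U\) has mass at most one in each input, \(m(y)=U\val(y/U)\le UV\). Apply Lemma~\ref{lem:round} with \(r_e=u_e-c(e)\), except that \(r_e=\mu\) on the narrow edges, which \(y\) does not use. We obtain a half-integral \(y'\) with \(\val(y')\ge0.95V\). Sweep its support plainly and skip the rest. As above, \(\Gamma\ge\frac23\val(y')\).

On an input that is not busy, convexity and Lemma~\ref{lem:flow}(b) give
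\[
 C^0(c+0.99y')\le0.01\,C^0(100c)+0.99\,C^0(y')=C^0(c)+0.99\,C^0(y').
\]
The busy inputs are not entered by \(y'\). So~\eqref{eq:sweep}, applied to \(0.99y'\) and \(c\), yields
\[
 2\Gamma-C(c)+C^0(c)\ge0.99\big(\val(y')+\Gamma/2\big)\ge\tfrac54V .
\]
The surplus is therefore at least \(\frac54(L-\beta)^+-L\ge|L|/4-2\beta^+\).
\end{proof}

\section{Saving on a heavy request}\label{sec:heavy}

Let \(U'\ge2U\) be a second integer constant. A \emph{cluster} is a maximal region whose inner edges all have capacity greater than \(U'\). Every hub is a union of clusters. Put \(\xi=10^{-3}\).

\begin{lemma}\label{lem:heavy}
For every \(A\) there is \(\delta_1=\delta_1(A,U')>0\) with the following property. Let a region \(R\), with networks on its inputs, be a union of clusters. Let \(v\subseteq R\) be a cluster whose inputs are all inputs of \(R\). Let \(f\in F(v)\) have ends \(a_1,a_2\) and margin \(p\ge t>0\) with respect to \(C^0\). Suppose that
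\begin{equation}\label{eq:hyp}
 \size(R)\le At\qquad\text{and}\qquad (U+1)\,\Gamma^*(v)/U'\le\xi t .
\end{equation}
Then either
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(R\) has a treatment of surplus at least \(\delta_1t\); or
\item \(R\) has two treatments, each of surplus at least \(-25\xi t\), whose costs satisfy \(C^{\hi}(c)\ge C^{\lo}(c)+t\).
\end{enumerate}
Moreover, \textup{(i)} holds if the highest edge of the half of \(f\) at \(a_1\) carries crossing mass at most \(U\) and, for some \(\theta\in[0,1]\),
\begin{equation}\label{eq:room}
 \theta\big(C^0(a_1)+p\big)-C^0(c+\theta\one_{a_1})+C^0(c)\ge t .
\end{equation}
\end{lemma}

\begin{proof}
Scale so that \(t=1\). Let \(e_i\) be the top edge of the input containing \(a_i\). The \emph{gate} \(d_i\) is the highest edge of capacity at most \(2U'\) on the half of \(f\) at \(a_i\); it equals \(e_i\) or lies above it. A request of \(F(R)\) is \emph{special} if it uses one of \(e_1,e_2,d_1,d_2\). Every feasible vector has mass at most \(M'=6U'\) on the special requests. By the proof of (T1), consecutive insertions of special requests whose margins are initially at most \(\tau\) therefore gain at most \(M'\tau\) in total.

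Call a request \emph{\(s\)-heavy} if it is crossing, or if it lies in \(F(R)\) and has weight more than \(s\). Let \(n(s)\) be the \(x\)-mass of the second kind. Then \(\int_0^\infty n(s)\,ds\le A\). For \(r\in R\) with two children, let \(\omega_r\in[0,\infty]\) be the least \(s\) such that some child edge of \(r\) carries \(s\)-heavy \(x\)-mass less than \(1/2\). The ends of \(s\)-heavy requests in the branch of \(R\) have total mass at most \(U'+2n(s)\). Counting the forks that have mass at least \(1/2\) on both sides gives
\begin{equation}\label{eq:forks}
 |\{r:\omega_r>s\}|\le2U'+4n(s),\qquad\text{and hence}\qquad
 \sum_{r:\,\omega_r\le1}\omega_r\le2U'+4A .
\end{equation}
We first describe two moves that are available at a vertex \(r\) whenever the working vector satisfies \(y\le x\).

\paragraph{First move.} \emph{A request of positive margin \(\tau\ge2\omega_r\) can be inserted so that \(\Phi\) increases by at least \(\tau/4\).}

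Let \(a\) be its end in the child branch that defines \(\omega_r\). Split the ports of \(y\) in that branch as \(z+b\), where \(z\) comes from the \(\omega_r\)-heavy requests, so \(|z|<1/2\). Lemma~\ref{lem:flow}(b,c) gives \(b'\le b\) with \(|b'|\le1/2\) and
\[
 C(z+b-b'+\tfrac12\one_a)\le C(z+b)+\tfrac12C(a).
\]
Reduce \(y\) by \(b'\), losing weight at most \(\omega_r/2\). In the proof of Lemma~\ref{lem:sweep} we can now take \(\theta\) larger by \(1/2\) at \(a\); it stays at most one because leaf edges have capacity one. This adds \(\tau/2\) to the increase of \(\Phi\).

\paragraph{Second move.} \emph{For \(\rho>0\) there is \(k=k(\rho,A,U')\) as follows. Let \(S\) be a set of unprocessed special requests with apex \(r\) and margins above \(\rho\), and put \(m=\sum_{g\in S}y_gp_g\). By altering \(y\) and making at most one insertion, we can increase \(\Phi\) by at least \(m/(2k)\).}

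Put \(k_\ell=1+U'+2n(\ell)+2M'\). Since \(\sum_{i\ge0}2^{-i}n(2^{-i})\le2A\), we have \(\ell k_\ell\le\rho/4\) for some \(\ell=2^{-i}\) with \(i\) bounded in terms of \(\rho,A,U'\). In particular, \(k_\ell\) has an upper bound \(k\) depending only on these parameters.

In the two child branches, write the ports of \(y\) as \(y_S+z+b\), where \(z\) comes from the \(\ell\)-heavy requests outside \(S\). Lemma~\ref{lem:flow}(d) gives a vector \(y'\) on \(S\), with at most \(k_\ell\) positive entries, such that
\[
 \sum_gy'_gp_g=m,\qquad w\cdot y'-C(z+y')\ge w\cdot y_S-C(z+y_S).
\]
Parts (c) and (a) of that lemma give \(b'\le b\) with \(|b'|\le2|y'|\le2m/\rho\) and
\[
 C(z+y'+b-b')-C(z+y')\le C(z+b)-C(z)\le C(z+y_S+b)-C(z+y_S).
\]
Replace \(y_S\) by \(y'\), and reduce the requests of \(b\) enough to remove \(b'\). This decreases \(\Phi\) by at most \(2\ell m/\rho\le m/(2k_\ell)\). Now insert a request with \(y'_gp_g\ge m/k_\ell\).

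\paragraph{The low treatment.} Put \(\eps=\xi/M'\) and \(s_0=1\). Given \(s_j\), set
\[
 B_j=2U'+4A/s_j,\qquad \rho_j=\eps/B_j,\qquad K_j=k(\rho_j,A,U'),
\]
and choose \(0<s_{j+1}<s_j\) with \((1+2K_j)^{B_j}(2M'+1)s_{j+1}\le\eps\). Let \(j_0=\lceil(2U'+4A)/\eps\rceil\) and \(\delta_1=s_{j_0}\). Assume that (i) fails.

By~\eqref{eq:forks}, for some \(j<j_0\) the values \(\omega_r\in(s_{j+1},s_j]\) sum to at most \(\eps\). Call \(r\) \emph{major} if \(\omega_r>s_j\). There are at most \(B_j\) major vertices. Sweep \(R\), beginning with the vertices below the two gates. At each vertex, first process the special requests as follows, and then process the others plainly.
\begin{itemize}
\item At a major vertex, skip those of margin above \(\rho_j\) and process the rest plainly.
\item At any other vertex, let \(\tau\) be their largest margin. If \(\tau\le2s_{j+1}\), skip them all. Otherwise process them plainly, starting with the first move if \(\tau\ge2\omega_r\).
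\end{itemize}

The skips at non-major vertices lose at most \(2M's_{j+1}\). Let \(m_i\) be the sum of \(y_gp_g\) over the special requests of margin above \(\rho_j\) at the \(i\)th major vertex. We could instead make the second move there and finish plainly. As (i) fails,
\[
 m_i\le2K_j\Big((2M'+1)s_{j+1}+\sum_{i'<i}m_{i'}\Big).
\]
By the choice of \(s_{j+1}\), all skips together lose at most \(\eps\). Using again that (i) fails, the values \(\tau\) in the first moves sum to at most \(8\eps\). The special requests therefore gain at most
\[
 M'(8\eps+2\eps+B_j\rho_j)=11\xi .
\]
This sweep is the low treatment. Its surplus satisfies \(\pi^{\lo}\ge-\xi\).

\paragraph{Prices at the gates.} Let \(C_i\) be the cost on the branch of \(d_i\) when the low sweep has just completed that branch. Let \(z\) have mass at most \(U\) there and finite cost, and let \(\theta\in[0,1]\). We claim that
\begin{equation}\label{eq:gate}
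 C_i(z+\theta\one_{a_i})-C_i(z)\le C^0(z+\theta\one_{a_i})-C^0(z)+13\xi .
\end{equation}
This is trivial if \(d_i=e_i\). Otherwise let \(\hat a\) be the upper end of \(e_i\). During the sweep, consider the statement that
\[
 C(z+z'+\theta\one_{a_i})\le C(z+z'+\theta\one_{\hat a})+\Delta
 \quad\text{for all \(z'\) with no port below }e_i .
\]
It holds initially with \(\Delta=C^0(z+\theta\one_{a_i})-C^0(z)\). By~\eqref{eq:arc}, an arc that does not start below \(e_i\) preserves it. An arc that does start there belongs to a special request and increases \(\Delta\) by at most the gain of that request. Thus \(\Delta\) grows by at most \(11\xi\). Next, a port at \(\hat a\) uses only inner edges of \(v\). Multiplying the packing \(b\) in~\eqref{eq:D} by \(1-(U+1)/U'\) makes room for it, so
\(C_i(z+\theta\one_{\hat a})-C_i(z)\le2(U+1)\Gamma^*(v)/U'\le2\xi\).
This proves~\eqref{eq:gate}. In particular,
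\[
 p':=w_f-C_1(a_1)-C_2(a_2)\ge1-26\xi .
\]

\paragraph{The high treatment.} Follow the low sweep until both gate branches are complete. Beside each gate branch, attach a copy of it and of its network at the same top vertex. In the \emph{original} branch of \(d_i\), add an arc of weight \(C_i(a_i)+p'\) from \(a_i\) to the top. Then continue the low sweep, sending every half that would enter a gate branch into its copy. The sweep sees the same prices as before, so it makes the same insertions. Let \(C^{\hi}\) be the resulting cost, and set
\[
 \Gamma^{\hi}=\Gamma^{\lo}+p'-12\xi .
\]
Condition (T2) follows from~\eqref{eq:arc}, since \(2\Gamma^{\lo}+2p'\le4\Gamma^{\hi}\).

For (T1), undo the insertions as in Lemma~\ref{lem:sweep}, but never choose a request that was sent into a copy. Such requests are special and their arcs only raise costs, so this forfeits at most \(11\xi\). Regard the two additional arcs as an insertion of \(f\) with the edges above the gates omitted. We obtain \(I\) with
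\[
 w(I)-C^0(I\cup J)\ge\Gamma^{\hi}+\xi-C^{\hi}(J),
\]
and \(I\cup J\) is feasible except that \(f\) may overload edges above the gates by one.

An overloaded edge is an inner edge of \(v\) of capacity more than \(2U'\). At most \(U'\) of its requests use the top edge of \(v\), so at least \(U'\) of them lie in \(I'=(I\cap F(v))\setminus\{f\}\). These requests meet \(\Path(f)\) in intervals, and interval matrices are totally unimodular. Hence there is a random \(X\subseteq I'\) that covers all overloaded edges and contains each member of \(I'\) with probability \(1/U'\). The loss from deleting \(X\),
\[
 \Lambda(X)=w(X)-C^0(I\cup J)+C^0((I\cup J)\setminus X),
\]
is supermodular in \(X\) and vanishes at the empty set. So \(\Lambda(X)\) is at most the sum over \(X\) of the increments of \(\Lambda\) along a fixed ordering of \(I'\). It follows that \(\mathbb E\Lambda(X)\le\Lambda(I')/U'\le\Gamma^*(v)/U'\le\xi\), which proves (T1).

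\paragraph{Comparing the two treatments.} Let \(\hat c\) be obtained from \(c\) by moving the ports in each gate branch to the top vertex of that branch. Let \(C_i'\) be \(C_i\) after the additional arc. The construction and Lemma~\ref{lem:flow}(a) give
\[
 C^{\hi}(c)=C_1'(c)+C_2'(c)+C^{\lo}(\hat c),\qquad
 C^{\lo}(c)\ge C_1(c)+C_2(c)+C^{\lo}(\hat c).
\]
Therefore \(C^{\hi}(c)\le C^{\lo}(c)+2p'\) and \(\pi^{\hi}\ge\pi^{\lo}-24\xi\ge-25\xi\). Since (i) fails, \(\pi^{\hi}<\xi\), so
\[
 C^{\hi}(c)-C^{\lo}(c)=2(p'-12\xi)-(\pi^{\hi}-\pi^{\lo})\ge2-78\xi\ge1 .
\]
This is (ii). Under the final hypothesis of the lemma, \eqref{eq:arc}, \eqref{eq:room} and~\eqref{eq:gate} give \(C_1'(c)\le C_1(c)+p'-(1-26\xi)\). Then \(\pi^{\hi}\ge1-51\xi\), contradicting the failure of (i).
\end{proof}

\section{The construction}\label{sec:construction}

We now prove Theorem~\ref{thm:surplus}, assuming \(W>0\). In this section, \(O(\cdot)\) hides constants that depend only on \(U\). The constants \(U'\), \(A_1\), \(A_2\ge A_1\), and \(1/\delta\) are taken sufficiently large, in this order. We put \(\eta=\xi/A_1\) and \(\delta_1=\delta_1(A_2,U')\).

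\paragraph{Pending and exposed clusters.} A cluster \(v\) is \emph{pending} at an edge \(e\) above it if, at some vertex of \(v\), each of two child edges carries \(x\)-mass more than \(1/2\) of requests that use \(e\). At most \(2u_e\) clusters are pending at \(e\). A cluster pending at \(e\) is also pending at every edge between itself and \(e\). Let \(\lambda(v)\) be the lowest cluster, at or above \(v\), at whose top edge \(v\) is not pending.

Let \(v\) lie in a hub \(H\) with crossing vector \(c\). The requests meeting \(v\) have \((c+y_H)\)-mass at most
\[
 M=U+2\mu+100U^2 .
\]
To see this, note that there are at most \(100U\) busy inputs, each of capacity at most \(U\). A narrow edge carries more than half of \(c\), so the narrow edges lie on one upward path. Each has capacity less than \(U'\), so none is inside \(v\), and each carries \(y_H\)-mass less than \(\mu\). A request that meets \(v\) and uses a narrow edge must use one of the at most two narrow edges nearest to \(v\). We call \(v\) \emph{exposed} if the requests meeting it have \((c+y_H)\)-mass at least \(\eta\). An input of \(H\) is \emph{quiet} if it receives \((c+y_H)\)-mass less than \(\eta\).

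\paragraph{The procedure.} We handle the clusters from the bottom up, and keep the finished part partitioned into treated regions, called \emph{pieces}. Each new cluster \(v\) is swept plainly and becomes a piece. It is \emph{intact} until this piece is replaced. Let \(\Gamma_v\) be its gain, and let \(t_v\) be the largest margin in \(F(v)\) just before this sweep, or zero if none is positive. Then \(t_v\le\Gamma^*(v)\le2\Gamma_v\). Among the clusters of a hub \(H\) that are pending at its top edge, \emph{mark} one with the largest \(t_v\), and call this value \(t_H\). If there is none, put \(t_H=0\).

A \emph{trial} on a connected union of clusters works as follows. Let \(R\) be the union of the pieces that meet it, and let \(\pi^*\) be the supremum of the surpluses of treatments of \(R\). Choose a treatment of surplus \(\pi\ge\pi^*/2\). If \(\pi\ge\delta\size(R)\) and \(\pi\) is at least twice the total surplus of these pieces, replace them by the single piece \(R\) with this treatment.

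After sweeping a cluster \(\hat v\) of a hub \(H\), we make these trials in order:
\begin{enumerate}
\item for each exposed \(v\subseteq H\) such that \(\hat v\) is the lower of \(\lambda(v)\) and the top cluster of \(H\), a trial on the path of clusters from \(v\) to \(\hat v\);
\item for each marked \(v\) with \(\lambda(v)=\hat v\) that lies in a non-quiet input of \(H\), a trial on the path from \(v\) to \(\hat v\);
\item if \(\hat v\) is the top cluster of \(H\), a trial on \(H\) together with the paths to \(H\) from all marked \(v\) with \(\lambda(v)\subseteq H\).
\end{enumerate}

\begin{lemma}\label{lem:count}
Every piece takes part in at most \(N=O(U'/\eta)\) trials.
\end{lemma}

\begin{proof}
Let \(\hat v\) be the top cluster of the piece, lying in the hub \(H\). A trial made at a higher cluster is either the third trial of \(H\), or contains the path from a cluster pending at the top edge of \(\hat v\). There are \(O(U')\) of these.

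For a trial of the first two types made at \(\hat v\), the path starts at \(\hat v\) or arrives through an edge \(e\) just below \(\hat v\), at which its first cluster is pending. Either \(e\) carries \((c+y_H)\)-mass at least \(\eta\), or some shallow request lies entirely below \(e\). In the latter case a narrow edge or a busy input lies below \(e\). So there are at most \(2M/\eta+100U+1\) choices for \(e\), and each accounts for at most \(2U'\) trials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
Let \(P\) be the final total surplus, and suppose that \(P<\delta^2W\). Every piece has nonnegative surplus, and a successful trial increases the total by at least \(\pi/2\). Hence all pieces ever created have total surplus at most \(2P\), and those created by trials have total size \(Z\le2P/\delta\le2\delta W\).

The gain that a trial discards and the gain that it creates are each at most \(\Gamma^*(R)\). So the clusters that cease to be intact have \(\sum\Gamma_v\le Z\). The final gain is \((W+P)/2\), and therefore
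\begin{equation}\label{eq:G}
 W/3\le\sum_v\Gamma_v\le W .
\end{equation}
All pieces ever created thus have total size at most \(4W\). By the rule for trials, \eqref{eq:size}, and Lemma~\ref{lem:count}, the sums over all trials satisfy
\(\sum\size(R)=O(NW)\) and \(\sum\pi^*=O(N\delta W)\).
Put
\[
 E=\Big(\frac1{U'}+\frac{U'}{A_1}+\frac N{A_2}+\frac{N\delta}{\delta_1}\Big)W .
\]
We show that \(\sum_v\Gamma_v=O(E)\). By the order in which the constants are chosen, this contradicts~\eqref{eq:G}.

\paragraph{Trials on paths.} Let \(v\) be an exposed cluster of \(H\). If \(v\) is pending at the top edge of \(H\), let \(\kappa_v\) be the largest value of the left side of~\eqref{eq:room}, over all ends of requests in \(F(v)\) and all \(\theta\). Here \(c\) is the crossing vector of \(H\), and the input networks are those with which \(v\) was first swept; if \(F(v)\) is empty, \(\kappa_v=0\). If \(v\) is not pending there, let \(\kappa_v=t_v/2\).

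Take \(t=\kappa_v\) for a trial of the first type and \(t=t_v/2\) for one of the second. If \(v\) is intact and \(t>0\), the final hypothesis of Lemma~\ref{lem:heavy} holds. When \(v\) is pending at the top edge of the trial, this is the definition of \(\kappa_v\). When it is not, a request of margin \(t_v\) has a half whose highest edge carries crossing mass at most \(1/2\), and \(\theta=1/2\) works by Lemma~\ref{lem:flow}(b). So either~\eqref{eq:hyp} fails for \(A=A_2\) or outcome (i) holds. In both cases,
\[
 t\le \size(R)/A_2+O(\Gamma_v/U')+\pi^*/\delta_1 .
\]
If \(v\) is not intact, we use \(t\le2\Gamma_v\). Summing gives
\begin{equation}\label{eq:paths}
 \sum_{v\text{ exposed}}\kappa_v+\sum_{\text{trials of type 2}}t_v=O(E).
\end{equation}

\paragraph{The gain inside a hub.} Consider \(H\) just before its third trial, and let \(\pi_H^*\) be the supremum in that trial. Let \(G_H\) be the total gain of the intact clusters of \(H\). Let \(Z_H\) be the total size of the other pieces that meet \(H\), and put
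\[
 E_H=Z_H+\sum_{v\subseteq H\text{ exposed}}\kappa_v+(\eta+1/U')\,G_H .
\]
Then \(\sum_HE_H=O(E)\). Some pieces meeting \(H\) may extend below it. Skip all requests in those lower parts, losing at most \(Z_H\) in surplus. This defines networks on the inputs of \(H\), to which \(C^0\), \(L\) and \(\beta\) now refer. Let \(C\) be the current cost at the top of \(H\). We claim that
\begin{equation}\label{eq:beta}
 \beta\le O(E_H)\qquad\text{and}\qquad C(c)-C^0(c)=O(E_H+t_H).
\end{equation}

Fix an intact \(v\subseteq H\). Let \(C_v\) be the cost on its inputs and \(D_v\) the function in~\eqref{eq:D}, and restrict all vectors to the requests meeting \(v\). Give each half of a request \(f\in F(v)\) the weight \(w_f\) minus the \(C_v\)-price of the opposite end. Denote these weights by \(\tilde w\); they are at least the weights of the corresponding arcs. For vectors \(b\ge0\) on these halves, define
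\[
 \sigma(z,m)=\max_{|b|\le m}\big[\tilde w\cdot b-C_v(z+b)+C_v(z)\big].
\]
Lemma~\ref{lem:flow}(a,b) gives \(\sigma(z,m)\le mt_v\). If \(v\) is exposed, then also \(\sigma(c,M)=O(\kappa_v)\). This is clear when \(\kappa_v=t_v/2\). Otherwise, part (d) lets us use at most \(U+M+1\) halves, and by part (a) each contributes at most \(\kappa_v\).

If \(z+z'\le c+y_H\) consists of requests that use the top edge of \(v\), then
\begin{equation}\label{eq:drop}
 D_v(z)-D_v(z+z')\le\sigma(z,|z'|)+2M\Gamma_v/U' .
\end{equation}
Indeed, take an optimal \(b\) for \(D_v(z)\). Lemma~\ref{lem:flow}(c) makes room for \(z'\) in the inputs by removing some \(b'\) with \(|b'|\le|z'|\), at a loss of at most \(\sigma(z,|z'|)\). Multiplying by \(1-M/U'\) then makes room on the inner edges.

Now telescope both quantities in~\eqref{eq:beta} over the pieces meeting \(H\). By (T2), a piece created by a trial contributes at most four times its size to each. For an intact \(v\), split \(y_H=y'+y''\), where \(y'\) has its apexes in \(v\). The contribution of \(v\) to \(\beta\) is
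\[
 \big[w\cdot y'-C_v(c+y'+y'')+C_v(c+y'')\big]+\big[D_v(c)-D_v(c+y'')\big].
\]
The first bracket is at most \(\sigma(c,|y'|)\): by Lemma~\ref{lem:flow}(a,b), we may drop \(y''\) and keep just one half of each request. Together with~\eqref{eq:drop}, this bounds the contribution by \(O(\kappa_v+\Gamma_v/U')\) if \(v\) is exposed, and by \(O((\eta+1/U')\Gamma_v)\) otherwise.

The contribution of \(v\) to \(C(c)-C^0(c)\) is \(D_v(0)-D_v(c)\le|c|\,t_v+2M\Gamma_v/U'\). It obeys the same bounds unless \(v\) is pending at the top edge of \(H\). There are at most \(2U\) such clusters, and each has \(t_v\le t_H\). This proves~\eqref{eq:beta}.

The pieces meeting \(H\) have total surplus at most \(\pi_H^*\) and at least \(2G_H-(C(c)-C^0(c))-L-Z_H\). Lemma~\ref{lem:hub} gives \(\pi_H^*\ge|L|/4-2\beta^+-Z_H\). Hence
\begin{equation}\label{eq:GH}
 G_H=O(\pi_H^*+E_H+t_H).
\end{equation}

\paragraph{The marked clusters.} It remains to prove \(\sum_Ht_H=O(E)\). By~\eqref{eq:paths}, we need only consider marked clusters \(v\) that lie in a quiet input of the hub \(H\) containing \(\lambda(v)\). Each input contains at most \(2U\) of them, so it suffices to consider, in each quiet input, one with the largest \(t_v\).

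Before the third trial of \(H\), no piece meets both \(H\) and a quiet input. At that time, let \(Q_v\) be the union of the pieces in the input that meet the path from \(v\) to \(H\). Discard \(v\) if it is not intact, or if~\eqref{eq:hyp} fails for \(Q_v\) with \(t=t_v\) and \(A=A_1\). A piece lies in at most \(2U'\) of the regions \(Q_v\), because \(v\) is pending at its top edge. So, over all hubs, the discarded clusters have \(\sum t_v=O(Z+W/U'+U'W/A_1)=O(E)\).

Apply Lemma~\ref{lem:heavy} to the remaining regions \(Q_v\) below \(H\). Let \(T_1\) and \(T_2\) be the sums of \(t_v\) over the regions with outcomes (i) and (ii), respectively. Using the treatments from (i), and sweeping the pieces that meet \(H\) plainly, shows that \(\pi_H^*\ge\delta_1T_1\).

For the regions with outcome (ii), use either all the low or all the high treatments. By (T2), two treatments of \(Q_v\) give prices that differ by at most \(4A_1t_v\). The input is quiet, so by Lemma~\ref{lem:flow}(b) the costs of \(c\) and \(y_H\) there are linear and change by at most \(4\eta A_1t_v=4\xi t_v\). Thus either choice increases \(\beta\) by at most \(4\xi T_2\). On the other hand, the two values of \(L\) differ by at least \((1-4\xi)T_2\), so one of them has absolute value at least \(0.49\,T_2\). For that choice, Lemma~\ref{lem:hub} gives
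\[
 \pi_H^*\ge\frac{0.49}{4}T_2-2\beta^+-8\xi T_2-25\xi T_2-Z_H\ge\frac{T_2}{12}-O(E_H).
\]
Summing over the hubs yields \(\sum_Ht_H=O(E)\). By~\eqref{eq:GH}, \(\sum_v\Gamma_v\le Z+\sum_HG_H=O(E)\), the required contradiction.
\end{proof}

\appendix
\section{Flow lemma}\label{app:flow}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Identify the tops of the branches into one node \(o\). Direct each tree edge downward, keeping its capacity. Replace each arc by a directed edge of capacity one from its lower to its upper end, and each port by an edge to \(o\) with prescribed flow. Packings are exactly the circulations of this digraph. This gives convexity and integrality, and monotonicity is clear. A simple cycle visits \(o\) at most once. So it contains at most two port edges, and if there are two, it traverses them in opposite directions. We use separate port edges for \(z\), \(y\) and \(b\), and in (a) and (c) we may assume that the right side is finite.

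For (a), decompose the difference of optimal circulations for \(z+y+b\) and \(z\) conformally into simple cycles. Each has at most one port edge. Transferring the cycles that contain a \(y\)-edge from the first circulation to the second gives circulations for \(z+b\) and \(z+y\) of the same total weight.

For (c), do the same with optimal circulations for \(z+y\) and \(z+b\). The transferred cycles carry total flow \(|y|\). Let \(b'\) be their flow on the \(b\)-edges.

For (b), integrality makes the convex function \(\theta\mapsto C(\theta\one_a)\) linear on \([0,1]\). With (a), this gives the inequality. Convexity gives the reverse inequality for mass at most one.

For (d), take an optimal vertex of the polytope of pairs consisting of \(y\) and a circulation. The non-port edges whose flows lie strictly between their bounds form a forest. By conservation, every component of this forest that does not contain \(o\) has integral port mass. So the number of such components with positive mass is at most the total port mass. If the positive variables outnumbered these components by two or more, we could perturb them while preserving the mass of each component and the linear constraint. The perturbation extends along the forest, which is impossible at a vertex.
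\end{proof}

\section{Rounding lemma}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Put \(\eps=\mu^{-1/5}\). Replace each request by its two orientations. Take two copies of the input networks, one for tails and one for heads, and let \(\tilde C\) be their total cost. For a vector \(Y\) on oriented requests, put \(\Val(Y)=w\cdot Y-\tilde C(Y)\). Lowering \(Y_f\) by \(d\) decreases \(\Val\) by at most \(dp_f^+\), and the same holds for \(\val\).

Start with \((1-\eps)y\) on both orientations, rounded down to multiples of \(2^{-n}\). For large \(n\), concavity gives \(\Val(Y)\ge2(1-\eps)\val(y)-\mu^{-2}m(y)\). For \(j=n,\dots,1\), stage \(j\) turns multiples of \(s=2^{-j}\) into multiples of \(2s\). It uses the parameters \(\eps_j=\eps2^{-j/4}\) and \(\ell_j=\eps_j^{-2}\).

\paragraph{One stage.} First replace \(Y\) by a maximizer of \(\Val\) on \([0,Y]\). If we reverse the digraph of the head copy, each oriented request becomes a single edge from its tail to its head, so this is a circulation problem. The maximizer can therefore be chosen in multiples of \(s\). By LP duality there are numbers \(q\) on the ends of the oriented requests with two properties: the function \(\Psi(z)=q\cdot z-\tilde C(z)\) attains its maximum over \(z\ge0\) at \(Y\), and \(w_f\) is at least the sum \(q(f)\) over the two ends of \(f\) whenever \(Y_f>0\). Thus
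\[
 \Val(Y)=\Psi(Y)+\sum_f\big(w_f-q(f)\big)Y_f
\]
is a sum of nonnegative terms. By Lemma~\ref{lem:flow}(a), \(\Psi\) is submodular, and so it is nondecreasing and nonnegative below any of its maximizers.

In each copy, take an optimal circulation in multiples of \(s\), with a separate port edge for every end. The edges whose flow is an odd multiple of \(s\) decompose into simple cycles, each with at most two port edges. Pushing \(s\) around each cycle, in either direction, preserves feasibility. The weight changes linearly, so every choice of directions gives a maximizer of \(\Psi\).

Form a bipartite graph whose nodes are these cycles and whose edges are the requests with \(Y_f/s\) odd, each joining the cycles that contain its two ends. Its components are paths and even cycles. \emph{Cut} each edge independently with probability \(\eps_j\), and call the components that remain \emph{segments}. On each segment there are exactly two choices of directions under which the two ends of every uncut request move together. Pick one uniformly and independently. Raise by \(s\) the uncut requests whose ends move up, and lower all other odd requests by \(s\). As an exception, lower all requests of a segment that has more than \(\ell_j\) edges. The cost stays finite, and no coordinate increases in expectation.

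\paragraph{The value.} Ignore the exception at first. Then \(Y_f\) keeps at least a fraction \(1-\eps_j\) of its value in expectation. Let \(\phi(X)\) be the value of \(\Psi\) when the odd ends in \(X\) move up and the others move down, and write \(\phi(h\mid X)=\phi(X\cup\{h\})-\phi(X)\). Let \(X\) and \(X'\) be the ends moved up by the chosen directions that belong to uncut and to cut requests, respectively. As \(\phi(X\cup X')=\Psi(Y)\), the loss in \(\Psi\) is at most \(\sum_{h\in X'}\phi(h\mid X)\).

Traverse the components in a fixed order, each path from one of its ends and each cycle from a fixed node. Of every request, consider the end that is met first. Divide these ends into two classes, according to whether a cut has already been passed in their component. Traversing in the opposite direction divides the other ends into two more classes.

Fix a class. For an end \(h\), let \(X_h\) consist of the earlier ends of this class that lie in \(X\). Let \(I_h\) indicate that \(h\) belongs to the class and moves up. The pair \((I_h,X_h)\) is independent of whether the request of \(h\) is cut. This also holds on a cycle, because the two parts of a segment that wraps around fall into different classes. Hence
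\[
 \mathbb E\sum_{h\in X'}I_h\,\phi(h\mid X_h)
 =\frac{\eps_j}{1-\eps_j}\,\mathbb E\sum_{h\in X}I_h\,\phi(h\mid X_h)
 \le\frac{\eps_j}{1-\eps_j}\Psi(Y),
\]
where the last sum telescopes. Since \(\phi(h\mid X)\le\phi(h\mid X_h)\), the stage keeps a fraction \(1-5\eps_j\) of \(\Val(Y)\) in expectation.

The exception affects a request with probability at most \(2(1-\eps_j)^{(\ell_j-1)/2}\le4e^{-1/(2\eps_j)}\), and then costs at most \(2sp_f^+\le2Y_fp_f^+\). Summing over the stages, the final integral vector satisfies
\begin{equation}\label{eq:value}
 \tfrac12\,\mathbb E\Val(Y)\ge(1-O(\eps))\val(y)-O(\mu^{-2})\,m(y).
\end{equation}

\paragraph{The loads.} Fix an oriented request \(f\) and a set \(S\) of requests of \(y\)-mass at most \(r\). Let \(Y(S)\) count both orientations. Condition on the cuts of stage \(j\). The segments that are not exceptional move independently, each has at most \(\ell_j\) edges, and together they contain at most \(Y(S)/s\) oriented requests from \(S\). Using \(\cosh a\le e^{a^2/2}\), and bounding the segment of \(f\) separately, the next vector \(Y'\) satisfies
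\[
 \mathbb E\big[Y'_fe^{\nu Y'(S)}\big]\le Y_f\exp\big(\nu s\ell_j+\nu(1+\nu s\ell_j)Y(S)\big)
 \qquad(\nu>0).
\]
Iterate backward from the last stage, starting with \(\nu=\eps^3/12\). Since \(\sum_j2^{-j}\ell_j\le3\eps^{-2}\), the parameter grows by a factor of at most \(e^{\eps/2}\). Initially \(Y(S)\le2(1-\eps)r\). The final vector therefore satisfies
\begin{equation}\label{eq:tail}
 \mathbb E\big[Y_f\,\one\{Y(S)>2r\}\big]\le2y_f\,e^{-\eps^4r/18}.
\end{equation}

Let \(y'\) be the average of the two orientations. It is half-integral, and \(\val(y')\ge\Val(Y)/2\) by convexity of the cost. Now delete every request \(f\) for which some inner edge \(e\) of its path carries \(y'\)-mass more than \(r_e\) of requests with apex at or above that of \(f\). This enforces all the bounds \(r_e\), as one sees from a lowest surviving request on \(e\).

Along a half of \(f\), the sets of requests being counted are nested and grow upward. So for each value of \(\lfloor2r_e\rfloor\), only the highest edge matters. By~\eqref{eq:tail}, the expected deleted amount of \(f\) is at most
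\[
 4y_f\sum_{k\ge2\mu}e^{-\eps^4k/36}=O(\mu^{-2})\,y_f .
\]
The deletions thus cost \(O(\mu^{-2})m(y)\) in expectation. With~\eqref{eq:value}, this proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABM} M.~Alimi, J.~Byrka, and T.~M\"omke. The Cut LP for weighted tree augmentation has integrality gap below two. arXiv:2612.37529, 2026.
\bibitem{CMS} C.~Chekuri, M.~Mydlarz, and F.~B. Shepherd. Multicommodity demand flow in a tree and packing integer programs. \emph{ACM Transactions on Algorithms} 3(3), 2007.
\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. In \emph{SODA}, 2011.
\bibitem{CJR} J.~Cheriyan, T.~Jord\'an, and R.~Ravi. On 2-coverings and 2-packings of laminar families. In \emph{ESA}, 1999.
\bibitem{GVY} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. \emph{Algorithmica} 18, 1997.
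\bibitem{GJS} P.~Garg, L.~Jordan, and O.~Svensson. Semi-streaming algorithms for submodular matroid intersection. arXiv:2102.04348, 2021.
\bibitem{Harb} E.~Harb. Improved integrality gap for multicommodity flow on trees. arXiv:2609.07949, 2026.
\bibitem{IR} J.~Iglesias and R.~Ravi. Coloring down: 3/2-approximation for special cases of the weighted tree augmentation problem. \emph{Operations Research Letters} 50, 2022.
\bibitem{KPP} J.~K\"onemann, O.~Parekh, and D.~Pritchard. Multicommodity flow in trees: packing via covering and iterated relaxation. \emph{Algorithmica} 68, 2014.
\bibitem{LSV} L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European Journal of Combinatorics} 7, 1986.
\bibitem{Murota} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
\bibitem{PS} A.~Paz and G.~Schwartzman. A \((2+\eps)\)-approximation for maximum weight matching in the semi-streaming model. In \emph{SODA}, 2017.
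\end{thebibliography}

\end{document}
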